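# Finite-size corrections to the magnetization distribution of the harmonic 2d XY model at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the distribution $\Phi_L(y)$ of the centered and normalized magnetization of the harmonic (spin-wave) XY model on an $L\times L$ torus approaches its limit $\Phi_0(y)$. The known result, a leading correction of order $\ln L/L^2$, is restricted to $T=0$. We prove an expansion with remainder $O(L^{-5/2+\epsilon})$, uniformly in $y$ and in $0\le\eta=T/2\pi\le1/4$. It contains three powers, $L^{-2+\eta}$, $L^{-2}$ and $L^{-2-\eta}$, and the logarithm arises when they merge at $T=0$. At every positive temperature in this range the exact rate of convergence is $L^{-2+\eta}$, and the shape of the leading correction is still $[y\Phi_0+\Phi_0']'$. At $T=0$ we continue the expansion to all orders.

## I. Introduction

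The distribution of a critical order parameter is a sensitive signature of a universality class. It is always measured in a finite system, so using it as a test requires control of its finite-size (FS) corrections.

A standard example is the magnetization $m$ of the two-dimensional XY model, studied through the density $\Phi_L(y)$ of $y=(m-\langle m\rangle)/\sigma_m$. At $T=0$ the limit is the Bramwell–Holdsworth–Pinton distribution [1], which has recently served as a reference for two-dimensional superfluids [2]. Palma, Niedermayer, Rácz, Riveros and Zambrano [3] found its two leading FS corrections. The dominant one is

$$
\Phi_L-\Phi_0\simeq\alpha\,\frac{\ln(L/L_0)}{L^2}\,[y\Phi_0+\Phi_0']',\qquad \alpha=\frac{3\pi}{4G},\tag{1}
$$

where $G$ is Catalan's constant. Their calculation relies on the magnetization being a sum over independent Fourier modes, which holds only at $T=0$.

At positive temperature the modes are coupled in $m$, even when the Hamiltonian is harmonic. The limit distribution then depends on $T$ [4,5]. An exact finite-$L$ formula exists [6], but it is an $L^2$-fold series. The limiting variable is the real part of an imaginary multiplicative chaos. Such variables have been constructed rigorously [7] and shown to have smooth densities [8]. A recent preprint obtains imaginary chaos also as the low-temperature scaling limit of the cosine and Villain spin fields, with Dirichlet boundary conditions [9]. To our knowledge, the FS corrections to the distribution have not been derived at any $T>0$.

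We derive them for the harmonic model with $0\le\eta=T/2\pi\le1/4$, the range of exponents that occurs in the Kosterlitz–Thouless phase.

**Main result.** For every $\epsilon>0$, as $L\to\infty$,

$$
\Phi_L(y)=\Phi_0(y)+a_1(L,T)\,\Phi_1(y)+\frac{\Phi_2(y)}{L^{2}}+\frac{\Phi_3(y)}{L^{2+\eta}}+O(L^{-5/2+\epsilon}),\tag{2}
$$

uniformly in $y\in\mathbb R$ and $0\le\eta\le1/4$. The $\Phi_i$ are Schwartz functions that depend on $T$ but not on $L$, and

$$
\Phi_1=[y\Phi_0+\Phi_0']',\qquad a_1(L,T)=\frac{Z(\eta)L^{\eta}+Z(-\eta)L^{-\eta}}{4T^2\sigma^2L^2}.\tag{3}
$$

Here $T\sigma=\lim_L\sigma_m/\langle m\rangle$, and $Z$ is the lattice sum (A3). It satisfies $Z(\eta)=\pi\eta/8+O(\eta^2)$ and is strictly positive for $0<\eta\le1/4$. The functions $\Phi_2$ and $\Phi_3$ are given in Eq. (27).

Thus the shape in Eq. (1) persists throughout this range, while its amplitude changes. At fixed $T>0$ the exact rate is $L^{-2+\eta}$. At low temperature,

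$$
a_1(L,T)=\alpha\,\frac{\sinh(\eta\ln L)}{\eta L^2}\left[1+O\!\left(\eta+\frac1{\ln L}\right)\right].\tag{4}
$$

Some features of Eq. (2) are expected on renormalization-group grounds. The exponent $2-\eta$ is that of the analytic background of the susceptibility, familiar from Ising moment ratios [10]. Lattice artifacts should act as insertions of local operators [11], and coinciding exponents are known to produce logarithms [12]. What is new here is a proof for the whole density, with explicit amplitudes and an error that is uniform down to $T=0$.

Section II introduces the model and the basic estimates. Section III derives Eq. (2). Section IV treats the leading exponent and the limit $T\to0$. The appendices contain the lattice sums, the bounds needed for Fourier inversion, and the all-orders expansion at $T=0$.

## II. Probability density of the magnetization in the harmonic model

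### A. Model and notation

On the periodic $L\times L$ lattice, take real angles with weight $e^{-\mathcal H/T}$, where

$$
\mathcal H=\frac12\sum_{\langle i,j\rangle}(\theta_i-\theta_j)^2,\qquad m=\frac1{L^2}\sum_i\cos(\theta_i-\bar\theta),\qquad\bar\theta=\frac1{L^2}\sum_i\theta_i .\tag{5}
$$

This is the model of Refs. [5,6], and its $T\to0$ limit is the one studied in Ref. [3]. Put $\tau=\sqrt T$. Quotients by $T$ or $\tau$ are read as their limits when $T=0$.

We write $\|F\|=\langle|F|^s\rangle^{1/s}$, with $s\ge2$ arbitrary but fixed. For random variables, $O(\cdot)$ refers to each of these norms. The number $\epsilon>0$ is arbitrarily small, $N$ is arbitrarily large, and both may change from line to line. Implied constants may depend on $s$, $\epsilon$, $N$ and orders of derivatives, but not on $T$ or $L$.

Rescale the lattice into the unit torus, and let $\mu_L$ be the uniform probability measure on its sites. Momenta run over $p\in2\pi\mathbb Z^2\setminus\{0\}$, and $\omega(q)=4\sin^2(q_1/2)+4\sin^2(q_2/2)$.

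Choose a smooth even $\chi\ge0$, supported in $(-3\pi/2,3\pi/2)^2$, with $\sum_{n\in\mathbb Z^2}\chi(q+2\pi n)=1$. Define the spectral weights

$$
c_0(p)=\frac1{|p|^2},\qquad c_1(p)=\frac{\chi(p/L)}{L^2\omega(p/L)},\qquad c_t=(1-t)c_0+tc_1\quad(0\le t\le1).\tag{6}
$$

Let $C(r)$ and $C_L(r)$ be the Fourier series with coefficients $c_0$ and $c_1$. On lattice sites $C_L$ is exactly the lattice propagator. Hence, if $\phi_L$ is the smooth Gaussian field with covariance $C_L$, the values of $\tau\phi_L$ on the sites have the law of $\theta_i-\bar\theta$.

With Wick ordering ${:}e^{iF}{:}=e^{iF+\langle F^2\rangle/2}$, we have

$$
X_L\equiv\frac1T\left(\frac m{\langle m\rangle}-1\right)=\frac1T\int({:}\cos\tau\phi_L{:}-1)\,d\mu_L ,\tag{7}
$$

and $y=X_L/\sigma_L$, where $\sigma_L^2=\langle X_L^2\rangle$.

### B. Momentum shells

Let $\zeta$ be smooth, radial and nonincreasing, equal to $1$ for $|q|\le1/2$ and to $0$ for $|q|\ge1$. For $J=2,4,8,\dots$, put $w_J(p)=\zeta(p/J)-\zeta(2p/J)$. If $|\nabla^nf(p)|\lesssim|p|^{d-n}$ for all $n$, Poisson summation gives

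$$
\Big|\sum_pw_J(p)f(p)e^{ipr}\Big|\lesssim J^{d+2}(1+J|r|)^{-N}.\tag{8}
$$

In particular this applies, with $d=-2$, to the shell covariance $\Gamma_J(r)=\sum_pw_Jc_te^{ipr}$.

Take standard complex Gaussian variables $\xi_{p,J}$, independent apart from $\xi_{-p,J}=\bar\xi_{p,J}$, and set

$$
\phi_{t,J}(u)=\sum_{I\le J}\sum_p\sqrt{w_I(p)c_t(p)}\;\xi_{p,I}\,e^{ipu}.
$$

Its covariance $C_{t,J}$ has weight $\zeta(p/J)c_t(p)$, and $\phi_L=\phi_{1,J}$ for $J\ge32L$. We write $\langle\cdot\rangle_J$ for the average conditioned on the shells $I\le J$.

Direct summation gives $C_{t,J}(0)\le(\ln J)/2\pi+O(1)$. Combining this with Eq. (8), we get

$$
-O(1)\le C_{t,J}(r)\le\frac1{2\pi}\ln\min(J,|r|^{-1})+O(1),\qquad\|\nabla^n\phi_{t,J}(u)\|\lesssim J^{n+\epsilon}.\tag{9}
$$

The following quantities are martingales in $J$:

$$
\begin{aligned}
X_{t,J}&=\frac1T\int({:}\cos\tau\phi_{t,J}{:}-1)\,du,\qquad S_{t,J}(u)=\frac1\tau\,{:}\sin\tau\phi_{t,J}(u){:}\,,\\
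Y^\pm_{t,J}(r)&=\frac1T\int\big({:}\cos\tau[\phi_{t,J}(u)\pm\phi_{t,J}(u+r)]{:}-1\big)\,du .
\end{aligned}\tag{10}
$$

Put $Y_{t,J}=Y^+_{t,J}(0)$, and note that $Y^-_{t,J}(0)=0$. Symbols without the subscripts $t,J$ denote the continuum limits, with $t=0$ and $J\to\infty$.

### C. Moment bounds

Let $\nu_+=1/2$ and $\nu_-=1/4$. We show that $X$ and $Y^\pm(r)$ exist, and that for dyadic $K\le L$,

$$
\|X_{t,K}-X\|\lesssim K^{-7/8+\epsilon},\qquad\|Y^\pm_{t,K}(r)-Y^\pm(r)\|\lesssim K^{\nu_\pm-1+\epsilon},\tag{11}
$$

$$
\|Y^\pm_{t,K}(r)-Y^\pm_{t,K}(0)\|\lesssim|r|^{1-\nu_\pm-\epsilon}.\tag{12}
$$

We use the Maurey–Pisier inequality [13]. It states that $\|F-\langle F\rangle\|\le A\sqrt s\,\||\nabla F|\|$ for smooth functions of a standard Gaussian vector, with an absolute constant $A$.

Suppose that $F(\phi_{t,J})$ has first variation $\int f\,\delta\phi\,d\mu$, where $d\mu=du$, or $\mu=\mu_L$ and $J\lesssim L$. Its squared gradient in the variables of shell $J$ is $\iint\Gamma_J(u-v)f(u)f(v)\,d\mu\,d\mu$. Since $\int|\Gamma_J|\,d\mu\lesssim J^{-2}$,

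$$
\|F-\langle F\rangle_{J/2}\|\lesssim J^{-1}\sup_u\|f(u)\|.\tag{13}
$$

For $X_{t,J}$ we have $f=-S_{t,J}$. Equation (9) and $|\sin\tau\phi|\le\tau|\phi|$ give $\|f\|\lesssim J^{1/8+\epsilon}$. For $Y^\pm_{t,J}(r)$ we have

$$
f_r(u)=-\frac{e^{T[C_{t,J}(0)\pm C_{t,J}(r)]}}{\tau}\sum_{r'=r,-r}\sin\tau[\phi_{t,J}(u)\pm\phi_{t,J}(u+r')].
$$

The exponential is $O(J^{\nu_\pm})$, and $|\nabla C_{t,J}|\lesssim J$. Therefore

$$
\|f_r\|\lesssim J^{\nu_\pm+\epsilon},\qquad\|f_r-f_0\|\lesssim J^{\nu_\pm+\epsilon}\min(1,J|r|).
$$

Summing Eq. (13) over shells proves the existence of the limits, Eq. (12), and Eq. (11) for $t=0$.

For general $t$, apply the Maurey–Pisier inequality to the difference between the functionals at $t$ and at $0$. When $|p|\le J\le L$, each of $\sqrt{c_t/c_0}-1$, $C_{t,J}-C_{0,J}$ and $\phi_{t,J}-\phi_{0,J}$ is $O(J^2/L^2)$. The bound on the $J$th increment thus gains a factor $J^2/L^2$. Summation over $J\le K$ completes Eq. (11).

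Now introduce

$$
V(c)=\frac{\cosh Tc-1}{T^2},\qquad U(c)=\frac{e^{-Tc}-1}{2T}.
$$

The rule ${:}e^{iF}{:}\,{:}e^{iF'}{:}=e^{-\langle FF'\rangle}{:}e^{i(F+F')}{:}$ gives $\sigma_L^2=\int V(C_L)\,d\mu_L$ and $\sigma^2=\langle X^2\rangle=\int V(C)\,dr$. It also gives

$$
Q_{t,K}(r)\equiv\int S_{t,K}(u)S_{t,K}(u+r)\,du=V'(C_{t,K})+U'(C_{t,K})\,Y_{t,K}+\rho_{t,K}(r),\tag{14}
$$

where

$$
\rho_{t,K}(r)=\tfrac12e^{TC_{t,K}(r)}Y^-_{t,K}(r)-\tfrac12e^{-TC_{t,K}(r)}\big[Y^+_{t,K}(r)-Y_{t,K}\big].
$$

For $|r|\ge1/K$, Eq. (8) gives $|C_{t,K}-C|\lesssim(K|r|)^{-2}$. Equations (9), (11) and (12) then yield

$$
\|\rho_{t,K}(r)\|+\|\rho(r)\|\lesssim|r|^{1/2-\epsilon},\qquad\|\rho_{t,K}(r)-\rho(r)\|\lesssim K^{-1/2+\epsilon}.\tag{15}
$$

Finally, every smooth periodic $g$ satisfies

$$
\Big|\int g\,d\mu_L-\int g\,du\Big|\lesssim L^{-n}\int|\nabla^ng|\,du\qquad(n\ge3).\tag{16}
$$

In Sec. III we take $K\asymp L^{1-\epsilon}$. The integrands in Eq. (10) at $J=K$, as well as $V(C_{t,K})$ and $U(C_{t,K})$, have $n$th derivatives $O(K^{n+1})$. For these functions, lattice sums and integrals therefore agree up to $O(L^{-N})$.

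## III. Finite-size corrections to the limit distribution

The lattice propagator satisfies $1/\omega(q)=|q|^{-2}+h(q)+O(|q|^2)$, with $h$ given below in terms of the polar angle $\vartheta$. Define

$$
h(q)=\frac1{16}+\frac{\cos4\vartheta_q}{48},\qquad H(r)=\sum_J\sum_pw_J(p)h(p)e^{ipr}\ \ (r\ne0),\qquad W=\int H(r)\rho(r)\,dr.\tag{17}
$$

Equation (8) gives $|H|\lesssim|r|^{-2}$, so the integral for $W$ converges by Eq. (15). Define also

$$
\delta_L=\sigma_L^2-\sigma^2=\int V(C_L)\,d\mu_L-\int V(C)\,dr,\qquad b_L=\int U(C_L)\,d\mu_L-\int U(C)\,dr.\tag{18}
$$

We shall prove

$$
\langle e^{ikX_L}\rangle=\Big\langle e^{ikX}\Big[1-\frac{k^2}2\Big(\delta_L+b_LY+\frac W{L^2}\Big)\Big]\Big\rangle+O\big((1+|k|)^3L^{-5/2+\epsilon}\big).\tag{19}
$$

In this section, $\doteq$ denotes equality up to an error of this size.

### A. Short wavelengths

Let $\Delta=X_L-\langle X_L\rangle_K$. Equation (13) gives $\|\Delta\|\lesssim K^{-7/8+\epsilon}$, and Eq. (16) gives $\langle X_L\rangle_K=X_{1,K}+O(L^{-N})$. Since $\langle\Delta\rangle_K=0$ and $21/8>5/2$, Taylor's formula yields

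$$
\langle e^{ikX_L}\rangle\doteq\big\langle e^{ikX_{1,K}}\big[1-\tfrac12k^2\langle\Delta^2\rangle_K\big]\big\rangle .
$$

By the Wick product rule, the conditional variance is

$$
\langle\Delta^2\rangle_K=\frac1{2T^2}\sum_\pm\int\big[e^{\mp TC_L}-e^{\mp TC_{1,K}}\big]\big[1+TY^\pm_{1,K}(r)\big]\,d\mu_L(r)+O(L^{-N}).
$$

Replace $Y^\pm_{1,K}(r)$ by its value at $r=0$. Since $C_L-C_{1,K}=\sum_{J>K}\Gamma_J$, Eqs. (9) and (12) bound the error by a constant times

$$
\sum_{J>K}\int|\Gamma_J(r)|\,|r|^{1/2-\epsilon}\,d\mu_L\lesssim K^{-5/2+\epsilon}.
$$

What remains is $v_1+u_1Y_{1,K}$, where by Eq. (16) we may take

$$
v_1=\int V(C_L)\,d\mu_L-\int V(C_{1,K})\,dr,\qquad u_1=\int U(C_L)\,d\mu_L-\int U(C_{1,K})\,dr .
$$

The same shell sum, with $|V'(c)|\le|c|e^{T|c|}$, shows that $v_1=O(K^{-7/4+\epsilon})$ and $u_1=O(K^{-2})$. By Eq. (11), we may therefore replace $X_{1,K}$ and $Y_{1,K}$ by $X$ and $Y$ in the correction term:

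$$
\langle e^{ikX_L}\rangle\doteq\langle e^{ikX_{1,K}}\rangle-\tfrac12k^2\langle e^{ikX}(v_1+u_1Y)\rangle.\tag{20}
$$

The identical calculation in the continuum gives

$$
\langle e^{ikX}\rangle\doteq\langle e^{ikX_{0,K}}\rangle-\tfrac12k^2\langle e^{ikX}(v_0+u_0Y)\rangle,\tag{21}
$$

with $v_0=\int[V(C)-V(C_{0,K})]\,dr$ and $u_0=\int[U(C)-U(C_{0,K})]\,dr$.

### B. Long wavelengths

We compare the two truncated fields by Gaussian interpolation [14]. Let $D=\partial_tC_{t,K}$, which does not depend on $t$. For a smooth functional $F_t$,

$$
\frac d{dt}\langle F_t(\phi_{t,K})\rangle=\Big\langle\partial_tF_t+\frac12\iint D(u-v)\frac{\delta^2F_t}{\delta\phi(u)\delta\phi(v)}\,du\,dv\Big\rangle .
$$

The differential operator on the right annihilates Wick exponentials. Hence

$$
\frac d{dt}\langle e^{ikX_{t,K}}\rangle=-\frac{k^2}2\Big\langle e^{ikX_{t,K}}\int D(r)Q_{t,K}(r)\,dr\Big\rangle.\tag{22}
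$$

The weight of $L^2D$ is $L^2\zeta(p/K)(c_1-c_0)$. It satisfies the hypothesis of Eq. (8) with $d=0$. Its difference from $h$, multiplied by $K^2$, satisfies it with $d=2$. Summing over shells gives

$$
|L^2D|\lesssim\min(K^2,|r|^{-2}),\qquad|L^2D-H|\lesssim K^{-2}|r|^{-4}.
$$

Splitting the integral at $|r|=1/K$ and using Eq. (15), we obtain

$$
\int D\,\rho_{t,K}\,dr=L^{-2}\big[W+O(K^{-1/2+\epsilon})\big].
$$

The other two terms of Eq. (14) have coefficients

$$
\int DV'(C_{t,K})\,dr=O(L^{-2}K^{1/4+\epsilon}),\qquad\int DU'(C_{t,K})\,dr=O(L^{-2}K^\epsilon).
$$

Equation (11) again allows us to replace $X_{t,K}$ and $Y_{t,K}$ by $X$ and $Y$ on the right of Eq. (22). Both coefficients are total derivatives in $t$, so

$$
\langle e^{ikX_{1,K}}\rangle-\langle e^{ikX_{0,K}}\rangle\doteq-\frac{k^2}2\Big\langle e^{ikX}\Big(\Big[\int\{V(C_{t,K})+YU(C_{t,K})\}\,dr\Big]_{t=0}^{t=1}+\frac W{L^2}\Big)\Big\rangle.\tag{23}
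$$

When Eqs. (20), (21) and (23) are combined, all terms containing $C_{t,K}$ cancel. This proves Eq. (19).

### C. Amplitudes and shapes

Both amplitudes in Eq. (18) come from one function:

$$
E_L(T)=\int e^{TC_L}d\mu_L-\int e^{TC}dr,\qquad\delta_L=\frac{E_L(T)+E_L(-T)}{2T^2},\qquad b_L=\frac{E_L(-T)}{2T}.
$$

Appendix A shows that, uniformly for complex $|\eta|\le1/4$,

$$
E_L(T)=Z(\eta)L^{\eta-2}+TB(T)L^{-2}+O(L^{-5/2}),\qquad B(T)=\lim_{r_0\to0}\int_{|r|>r_0}He^{TC}\,dr.\tag{24}
$$

The remainder is analytic in $T$ and vanishes at $T=0$, so its even part vanishes to second order. By the Schwarz lemma, the divisions by $T$ and $T^2$ preserve the error bound:

$$
\begin{aligned}
\delta_L&=\frac{Z(\eta)L^\eta+Z(-\eta)L^{-\eta}}{2T^2L^2}+\frac{B(T)-B(-T)}{2TL^2}+O(L^{-5/2}),\\
b_L&=\frac{Z(-\eta)}{2TL^{2+\eta}}-\frac{B(-T)}{2L^2}+O(L^{-5/2}).
\end{aligned}\tag{25}
$$

For $F=1,Y,W$, let

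$$
P_F(x)=\int\frac{dk}{2\pi}e^{-ikx}\langle e^{ikX}F\rangle,\qquad\Phi_0(y)=\sigma P_1(\sigma y),\qquad\Psi_F(y)=\frac\sigma2P_F''(\sigma y).
$$

Appendix B proves that the $P_F$ are Schwartz functions, uniformly in $T$. It also proves that the region $|k|>L^\epsilon$ is negligible in the Fourier inversion of Eq. (19). Thus $X_L$ has the density

$$
P_1+\tfrac12\big(\delta_LP_1+b_LP_Y+L^{-2}P_W\big)''+O(L^{-5/2+\epsilon}).
$$

It remains to rescale by $\sigma_L=\sigma[1+\delta_L/2\sigma^2+O(\delta_L^2)]$. Here $\delta_L^2=O(L^{-3})$ and $\sigma^2\ge\frac12\int C^2dr>0$. The rescaling adds the term $(\delta_L/2\sigma^2)(y\Phi_0)'$, and so

$$
\Phi_L=\Phi_0+\frac{\delta_L}{2\sigma^2}[y\Phi_0+\Phi_0']'+b_L\Psi_Y+\frac{\Psi_W}{L^2}+O(L^{-5/2+\epsilon}).\tag{26}
$$

Inserting Eq. (25) gives Eqs. (2) and (3), with

$$
\Phi_2=\frac{B(T)-B(-T)}{4T\sigma^2}\,\Phi_1-\frac{B(-T)}2\,\Psi_Y+\Psi_W,\qquad\Phi_3=\frac{Z(-\eta)}{2T}\,\Psi_Y.\tag{27}
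$$

The derivation explains why the shape $\Phi_1$ survives at $T>0$. To leading order, the lattice changes only the variance of a short-wavelength noise. This produces $\Phi_0''$, and restoring unit variance produces $(y\Phi_0)'$.

## IV. The leading exponent and the low-temperature crossover

### A. The exact rate at positive temperature

Fix $0<\eta\le1/4$. We show that neither $Z(\eta)$ nor $\Phi_1$ vanishes.

For $|x|\le\pi$ one has $1/[4\sin^2(x/2)]\ge x^{-2}+1/12$. Concavity of $z/(1+z/12)$ then gives $1/\omega(q)\ge|q|^{-2}+1/24$ in the Brillouin zone. Set

$$
\tilde C(r)=\sum_{|p|<\pi L}\Big(\frac1{|p|^2}+\frac1{24L^2}\Big)e^{ipr}.
$$

The quantity $\int C_L^n\,d\mu_L$ is a sum of products of lattice propagators, over momenta that add to zero modulo $2\pi L$. Dropping terms gives $\int C_L^n\,d\mu_L\ge\int\tilde C^n\,dr$. Summing over $n$ and using convexity, we find

$$
E_L(T)\ge\int(e^{T\tilde C}-e^{TC})\,dr\ge T\int e^{TC}(\tilde C-C)\,dr.
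$$

The function $e^{TC}$ is smooth except at the origin, where it equals $|r|^{-\eta}$ times a positive smooth function. Its Fourier coefficients are therefore asymptotic to $A_\eta|p|^{\eta-2}$, with $A_\eta>0$. Apply Parseval's identity, multiply by $L^{2-\eta}$, and let $L\to\infty$. By Eq. (24),

$$
Z(\eta)\ge A_\eta\,\pi^\eta\left[\frac1{24}-\frac\eta{\pi^2(2-\eta)}\right]>0.\tag{28}
$$

Next, $\Phi_1\equiv0$ would force $X$ to be Gaussian. At fixed $T>0$, both $|X_{0,J}|$ and $|S_{0,J}|$ are at most $A_TJ^{1/8}$, with a deterministic constant $A_T$. Keeping the factor $\sqrt s$ in Eq. (13) gives

$$
\langle|X|^s\rangle^{1/s}\le A_T'\big(J^{1/8}+\sqrt s\,J^{-7/8}\big).
$$

For $J\asymp\sqrt s$ this is $O(s^{1/16})$, whereas the norms of a Gaussian variable grow like $\sqrt s$. Hence $\Phi_1\not\equiv0$, and

$$
\lim_{L\to\infty}L^{2-\eta}\sup_y|\Phi_L-\Phi_0|=\frac{Z(\eta)}{4T^2\sigma^2}\sup_y|\Phi_1|>0.\tag{29}
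$$

### B. The limit $T\to0$

The distribution $\sum_ph(p)e^{ipr}$ has zero mean. It equals $\delta(r)/16$ plus the principal value of $H$, so $B(0)=-1/16$. Also $E_L'(0)=0$, because both propagators have zero mean. Differentiating Eq. (24) at $T=0$, with Cauchy's estimate for the remainder, gives $Z'(0)=\pi/8$.

Furthermore,

$$
\sigma^2=\tfrac12\sum_p|p|^{-4}+O(\eta^2)=\frac G{48\pi^2}+O(\eta^2).
$$

Substituting in Eq. (3) and using $\eta\coth(\eta\ln L)\le\eta+1/\ln L$ proves Eq. (4). The logarithmic law (1) thus describes the regime $\eta\ln L\ll1$.

At $T=0$ one has $b_L=0$ and $W=\sum_ph(p)\,{:}|\hat\phi(p)|^2{:}$. For the cumulant sums $g_n$ of Ref. [3], Eq. (19) then corresponds to

$$
\delta g_2=2\delta_L\simeq\frac{\ln L}{16\pi L^2},\qquad\delta g_n\simeq\frac n{L^2}\sum_ph(p)|p|^{2-2n}\quad(n\ge3).
$$

These are the corrections found there. The division of the $L^{-2}$ term between $a_1\Phi_1$ and the remaining shapes is a matter of convention. Appendix C proves the remainder $O(\ln^2L/L^4)$ stated in Ref. [3] and extends that expansion to every order.

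## V. Conclusions

We have obtained the FS expansion of the magnetization density of the harmonic XY model for all $0\le\eta\le1/4$, with a uniform error bound. The leading shape correction is determined by the limit distribution at every such temperature. Its amplitude is logarithmic only while $\eta\ln L$ is small, and beyond that it decays as $L^{-2+\eta}$.

For $T>0$ the proof concerns the Hamiltonian and order parameter in Eq. (5). Corrections due to vortices and to the anharmonicity of the cosine interaction are not covered.

## Appendix A: Asymptotics of the lattice sums

We use the shifted potential kernel of $\mathbb Z^2$ and its known expansion [15]:

$$
a(x)\equiv\int_{[-\pi,\pi]^2}\frac{d^2q}{(2\pi)^2}\frac{1-\cos qx}{\omega(q)}-\frac{\gamma_E+\frac32\ln2}{2\pi}=\frac{\ln|x|}{2\pi}-\frac{\cos4\vartheta_x}{24\pi|x|^2}+O(|x|^{-4}).\tag{A1}
$$

Here $\gamma_E$ is Euler's constant. Poisson summation gives, with a constant $\kappa$,

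$$
C(r)=-\frac{\ln|r|}{2\pi}+\kappa+O(|r|^2),\qquad H(r)=\frac{\cos4\vartheta_r}{24\pi|r|^2}+O(1).\tag{A2}
$$

Define $Z(\eta)=\lim_{R\to\infty}Z_R$, where

$$
Z_R=e^{T\kappa}\Big[\sum_{x\in\mathbb Z^2}\zeta(x/R)\,e^{-Ta(x)}-\int\zeta(x/R)\,|x|^{-\eta}\,d^2x\Big],\qquad T=2\pi\eta.\tag{A3}
$$

To see that the limit exists, insert Eq. (A1) into $Z_{R'}-Z_R$ for $R\le R'\le2R$. The sums of the smooth terms equal their integrals up to $O(R^{-N})$, and the $\cos4\vartheta$ term integrates to zero. Hence $Z_R-Z=O(R^{-2-\operatorname{Re}\eta})$. It follows that $Z$ is analytic and $Z(0)=0$.

We need the propagator in two regions. Applying Eq. (8) with $d=2$ to $L^4(c_1-c_0-L^{-2}h)$ gives

$$
C_L(r)=C(r)+L^{-2}H(r)+O(L^{-4}|r|^{-4}).\tag{A4}
$$

Now take $R=L^{1/3}$, and let $r=x/L$ be a lattice site with $|x|\le R$. In the expression $C_L(r)-C_L(0)=\sum_pc_1(p)(\cos pr-1)$, replace the sum by an integral. This gives $a(0)-a(x)$. By Poisson summation, shell $J$ contributes an error $O(|r|^2J^{-N})$. The region $|p|\le1$ contributes $O(|r|^2)$.

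Thus $C_L(x/L)+a(x)$ is constant for $|x|\le R$, up to $O(L^{-4/3})$. We evaluate the constant at $|x|\asymp R$ from Eqs. (A1), (A2) and (A4), and obtain

$$
C_L(x/L)=\frac{\ln L}{2\pi}+\kappa-a(x)+O(L^{-4/3}),\qquad|x|\le R.\tag{A5}
$$

Split $E_L$ using the weights $\zeta(Lr/R)$ and $1-\zeta(Lr/R)$. Write $\eta'=\operatorname{Re}\eta$. By Eqs. (A2) and (A5), the inner part is

$$
L^{\eta-2}\big[Z(\eta)+O(R^{-2-\eta'})+O(R^{2-\eta'}L^{-4/3})\big].
$$

In the outer part, Eq. (A4) gives $e^{TC_L}=e^{TC}[1+TL^{-2}H+O(|x|^{-4})]$. By Eq. (16), the lattice sums of the two explicit terms equal their integrals up to $O(L^{-N})$. Using Eq. (A2), the outer part is therefore

$$
TL^{-2}\big[B(T)+O((R/L)^{2-\eta'})\big]+O(L^{\eta'-2}R^{-2-\eta'}).
$$

All errors are $O(L^{-8/3+2\eta'/3})$, which is $O(L^{-5/2})$ for $|\eta|\le1/4$. This proves Eq. (24).

## Appendix B: Decay of the characteristic functions

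We prove, uniformly in $T$, that for $F=1,Y,W$ and every fixed integer $j\ge0$,

$$
|\langle e^{ikX}X^jF\rangle|\lesssim(1+|k|)^{-N},\qquad\int_{|k|>L^\epsilon}|\langle e^{ikX_L}\rangle|\,dk\lesssim L^{-5}.\tag{B1}
$$

The method is Gaussian integration by parts, as in Ref. [8]. The estimates here must also be uniform in the lattice size and as $T\to0$.

**1. Lower bound on the gradient.** Let $J$ be large, and let $\nabla$ be the gradient in the $O(J^2)$ real Gaussian variables of shell $J$. Then

$$
\Omega\equiv|\nabla X|^2=\int\Gamma_J(r)Q(r)\,dr .
$$

Take a dyadic $I\asymp J^{1/2}$, and write $C=C_{0,I}+C_>$. We make three changes in Eq. (14):

- Dropping $\rho$ changes $\Omega$ by $O(J^{-5/2+\epsilon})$, by Eq. (15).
- Replacing $Y$ by $Y_{0,I}$ changes it by $O(J^{-9/4+\epsilon})$, by Eq. (11).
- Replacing $C_{0,I}(r)$ by $C_{0,I}(0)$ changes it by $O(J^{-11/4})$, since the difference is $O(I^2|r|^2)$.

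With $v=\int\cos^2(\tau\phi_{0,I})\,du\in[0,1]$, the result is

$$
\Omega=\frac{e^{TC_{0,I}(0)}}T\int\Gamma_J\big[v\sinh TC_>+(1-v)\cosh TC_>\big]\,dr+O(J^{-9/4+\epsilon}).
$$

The Fourier coefficients of $C_>$ dominate those of $\Gamma_J$, which are nonnegative. Hence $\int\Gamma_JC_>^n\ge\int\Gamma_J^{n+1}\ge0$. Counting momenta in the shell gives $\int\Gamma_J^2\asymp\int\Gamma_J^3\asymp J^{-2}$. The main term is therefore at least a constant times $J^{-2}[v+T(1-v)]$.

If $T\ge J^{-1/8}$, the bracket is at least $J^{-1/8}$. Otherwise $1-v\le T\int\phi_{0,I}^2\,du=O(J^{-1/8+\epsilon})$. In both cases, Markov's inequality with high moments gives

$$
\operatorname{Prob}(\Omega<4J^{-3})\lesssim J^{-N}.\tag{B2}
$$

The components of $\nabla X$ and $\nabla X_L$ are weighted Fourier coefficients of $S$. The argument of Sec. II C applies to them with first variation of size $J'^{\,1/8}$ in shell $J'$. Together with Eq. (16), it gives $|\nabla X_L-\nabla X|=O(L^{-1/2})$ for $J\le L^{1/10}$. For such $J$, therefore, $\operatorname{Prob}(|\nabla X_L|^2<J^{-3})\lesssim J^{-N}$.

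**2. Integration by parts.** Each partial derivative of $X$ or $X_L$, of any fixed order, is an integral of $S$ or ${:}\cos\tau\phi{:}$ against a bounded function. By Eq. (13), its moments are bounded.

Insert a smooth cutoff that vanishes for $\Omega\le J^{-3}/2$ and equals one for $\Omega\ge J^{-3}$. Then use

$$
e^{ikX}=\frac{\nabla X\cdot\nabla e^{ikX}}{ik\,\Omega}
$$

to integrate by parts $n$ times. Each step introduces one sum over $O(J^2)$ variables, one factor $\Omega^{-1}\lesssim J^3$, and one derivative. The derivative costs at most $J^5$, which occurs when it acts on $\Omega^{-1}$ or on the cutoff. Thus, for an insertion $F$,

$$
|\langle e^{ikX}F\rangle|\lesssim\big[(J^{10}/|k|)^n+J^{-n}\big]\max_{|a|\le n}\|\partial^aF\|.\tag{B3}
$$

Choose $J\asymp|k|^{1/20}$. This proves the first bound in Eq. (B1) for $F=1$.

For the other two insertions, approximate $Y$ by $Y_{0,K}$ and $W$ by $\int_{|r|>1/K}H\rho_{0,K}\,dr$. The errors are $O(K^{-1/2+\epsilon})$, and the partial derivatives of the approximants of any fixed order are $O(K)$. Taking $K\asymp|k|^{3N}$, and then $n$ large, completes the first bound.

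Equation (B3) also holds for $X_L$ when $J\le L^{1/10}$. With $J\asymp L^{\epsilon/20}$, it gives $|\langle e^{ikX_L}\rangle|\lesssim L^{-N}$ for $|k|\ge L^\epsilon$. This suffices up to $|k|=L^{10}$.

**3. Very large $k$.** Choose eight distinct, mutually nonadjacent sites $x_j,x_j'$, with $j=1,\dots,4$. The functions $\delta_{x_j}-\delta_{x_j'}$ have zero mean and are orthogonal for the quadratic form $\mathcal H$. The corresponding components $z_j$ of the lattice field are therefore independent Gaussians of variance $1/8$, and they are independent of the remaining components.

Condition on the remaining components, and put $s_j=[\phi_L(x_j)+\phi_L(x_j')]/2$. Then

$$
X_L=\text{const}+\frac2{L^2\langle m\rangle}\sum_j\cos(\tau s_j)\,\frac{\cos\tau(z_j+d_j)-1}T,
$$

where $s_j$ and the shifts $d_j$ are fixed by the conditioning.

At each $z_j$, the last fraction has either its first or its second derivative at least $1/2$ in modulus. Each unit interval splits into boundedly many pieces on which one alternative holds and the first derivative is monotone. Van der Corput's lemma [16] bounds each Gaussian integral by a constant times $|kL^{-2}\cos\tau s_j|^{-1/2}$.

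The covariance matrix of the $s_j$ has eigenvalues bounded below, because $\omega\le8$, and bounded above by $O(\ln L)$. Their joint density is thus at most $O(\ln^2L)$ times a product of centered Gaussian densities. The average of $|\cos z|^{-1/2}$ over a centered Gaussian is bounded uniformly in its variance. Consequently

$$
|\langle e^{ikX_L}\rangle|\lesssim k^{-2}L^4\ln^2L .
$$

Integration over $|k|>L^{10}$ completes Eq. (B1).

## Appendix C: All orders at zero temperature

At $T=0$ there are Schwartz functions $\Phi_{ij}$ such that, for every $M$ and uniformly in $y$,

$$
\Phi_L=\Phi_0+\sum_{j=1}^M\sum_{i=0}^j\frac{\ln^iL}{L^{2j}}\,\Phi_{ij}+O\!\left(\frac{\ln^{M+1}L}{L^{2M+2}}\right).\tag{C1}
$$

The spectral asymptotics needed are of the kind studied in Ref. [17], and we derive them directly.

Let $\lambda_p=L^2\omega(p/L)$ and $g_n=\sum_p\lambda_p^{-n}$, with $p$ in the Brillouin zone. The one-loop formula [1,3] can be written as

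$$
\ln\langle e^{ikX_L}\rangle=\sum_{n=2}^{M+2}\frac{(-ik)^n}{2n}\,g_n+\sum_pF_M(k/\lambda_p),
$$

where $F_M(z)$ is the Taylor remainder of $-\frac12\ln(1+iz)$. For real $z$ it obeys $|(z\partial_z)^jF_M|\lesssim|z|^{M+3}$.

For $|p|\le L$, the $j$th derivative of $F_M(k/\lambda_p)$ with respect to $L^{-2}$ is $O(|k|^{M+3}|p|^{2j-2M-6})$. This is summable for $j\le M+1$, and the tails $|p|>L$ are negligible. So the last sum has an expansion in $L^{-2}$ with error $O(|k|^{M+3}L^{-2M-2})$.

For $g_n=L^{-2n}\sum_p(\chi\omega^{-n})(p/L)$, now summed over all $p$, expand $\omega^{-n}$ at the origin into homogeneous terms $f_j$ of degree $2j-2n$. Subtract sufficiently many terms $\zeta f_j$ from $\chi\omega^{-n}$. The rest has as many derivatives as we wish, so it contributes $\text{const}\cdot L^{2-2n}+O(L^{-N})$.

Each subtracted term contributes $L^{-2j}\Sigma_j(L)$, where $\Sigma_j=\sum_p\zeta(p/L)f_j(p)$. The derivative $L\,\Sigma_j'(L)$ is a Riemann sum of a smooth compactly supported function, and equals $\text{const}\cdot L^{2j-2n+2}+O(L^{-N})$. Integrating in $L$ shows that $g_n$ has an expansion in $L^{-2}$ whose only possible logarithmic term is $L^{2-2n}\ln L$.

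Now exponentiate for $|k|\le L^\epsilon$, invert using Eq. (B1), and rescale by $\sigma_L=(g_2/2)^{1/2}$. This gives Eq. (C1) with error $O(L^{-2M-2+\epsilon})$. Applying the result with $M+1$ in place of $M$ yields the stated error.
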